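\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complemented copies of $c_0$ in $C_p(X,E)$: short proofs]{On short proofs of the complementability of $c_0$ in spaces $C_p(X,E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two principal theorems of Bargetz, K\k{a}kol and Sobota on complemented copies of $(c_0)_p$ in the spaces $C_p(X,E)$ and $C_p(X,C_p(Y))$. The only tools are uniform boundedness and locally finite sums. For a barrelled space $E$ with the Josefson--Nissenzweig property the argument needs no compactness, and it gives the exact condition on $X$: the space $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $X$ has an infinite functionally bounded subset.
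\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Tychonoff space and $E$ a locally convex space. The continuous maps from $X$ to $E$ form a subspace $C_p(X,E)$ of the product $E^X$, abbreviated to $C_p(X)$ when $E=\R$. Likewise, the sequences tending to zero form a subspace $(c_0)_p$ of $\R^\omega$.

The subject begins with a theorem found independently in \cite{Cem} and \cite{Fre}.

\begin{theorem}[Cembranos, Freniche]
The Banach space of continuous maps from an infinite compact space into an infinite-dimensional Banach space has a complemented subspace isomorphic to $c_0$.
\end{theorem}

Doma\'nski and Drewnowski \cite{DD} carried this over to maps with values in a non-Montel Fr\'echet space. The pointwise topology was treated in \cite{BKS}, whose two principal results, Theorems 6.2 and 5.2 there, are stated next. They involve the Josefson--Nissenzweig property (JNP), defined in Section \ref{sec:prelim}.

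\begin{theorem}[Bargetz--K\k{a}kol--Sobota]\label{thm:A}
If a Tychonoff space $X$ has an infinite compact subset and $E$ is a barrelled space with the JNP, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\end{theorem}

\begin{theorem}[Bargetz--K\k{a}kol--Sobota]\label{thm:B}
For infinite Tychonoff spaces $X$, $Y$ and $F=C_p(X,C_p(Y))$, the statements below are all true or all false:
\begin{enumerate}
\item $F$ has the JNP;
\item $F$ contains a complemented copy of $(c_0)_p$;
\item $(c_0)_p$ is a continuous linear image of $F$;
\item at least one of $C_p(X)$, $C_p(Y)$ contains a complemented copy of $(c_0)_p$;
\item $(c_0)_p$ is a continuous linear image of at least one of $C_p(X)$, $C_p(Y)$;
\item at least one of $C_p(X)$, $C_p(Y)$ has the JNP.
\end{enumerate}
\end{theorem}

The purpose of this note is to derive both theorems from the definitions and the Banach--Steinhaus theorem.

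Theorem \ref{thm:B} is treated first. Its proof in \cite{BKS} rests on four outside sources: the results of Henriksen and Woods \cite{HW} on the topology of separate continuity, a boundedness theorem for supports \cite{KMSZ}, the description of the JNP for $C_p$-spaces by Banakh and Gabriyelyan \cite{BG}, and the main theorem of Banakh, K\k{a}kol and \'Sliwa \cite{BaKS}. The last of these was obtained from the Eberlein--\v{S}mulian theorem, Schur's theorem and Grothendieck's weak compactness criterion. A later, elementary route to its complementation part first builds a sequence of measures with disjoint supports whose union is discrete; see \cite[Theorem 1.2]{MSZ} and \cite[Section 3]{KS1}. We use none of these results. A single application of uniform boundedness on $\R^\omega$ gives everything needed about supports (Proposition \ref{prop:supp}), and an interpolation identity passes from the product to its factors (Proposition \ref{prop:no}). To construct the projection, it is enough to separate a quarter of the mass of each measure (Proposition \ref{prop:yes}).

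Theorem \ref{thm:A} is proved in Section \ref{sec:E}, which can be read directly after Section \ref{sec:prelim}. The original proof is already short, so the saving here is smaller, and we keep the embedding and the projection of \cite{BKS}, which follow \cite{DD}. The one substantial point is that a certain operator takes its values in $c_0$. In \cite{BKS} this comes from the theorem that the weak$^*$ topology and the topology of precompact convergence agree on equicontinuous sets. We observe instead that one explicit real function on $E$ is continuous. This removes compactness from the argument altogether (Theorem \ref{thm:bounded}), and the hypothesis that remains is also necessary (Proposition \ref{prop:converse}).

\section{Preliminaries}\label{sec:prelim}

Topological spaces are Tychonoff, and locally convex spaces are real and Hausdorff. We write $r^+=\max\{r,0\}$, and $e_k$ for the $k$-th unit vector of $\R^\omega$. A set $K\subseteq X$ is \textit{functionally bounded} if each continuous real function on $X$ is bounded on $K$. Functions $\varphi_n$ are \textit{disjoint} if $\varphi_n\varphi_m=0$ for $n\ne m$.

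We use two standard consequences of complete regularity.
\begin{itemize}
\item[(I)] If $D\subseteq X$ is finite and $V\subseteq X$ is open, every function $D\to[-1,1]$ vanishing on $D\setminus V$ has a continuous extension $X\to[-1,1]$ vanishing off $V$. In particular, finitely many pairwise disjoint finite sets have open neighbourhoods with pairwise disjoint closures.
\item[(II)] Every sequence of distinct points of $X$ has a subsequence $(t_n)$ for which there are disjoint continuous $\varphi_n\colon X\to[-1,1]$ with $\varphi_n(t_n)=1$.
\end{itemize}
For (II), let an open set $U$ contain infinitely many terms, and surround two of them by open subsets of $U$ with disjoint closures. Deleting a suitable one of the two closures from $U$ leaves infinitely many terms. Iteration gives a subsequence with pairwise disjoint neighbourhoods, and (I) applies.

A \textit{barrel} is a closed, absolutely convex, absorbing set. A space is \textit{barrelled} if all its barrels are neighbourhoods of zero; Fr\'echet spaces are barrelled. A set is \textit{barrel-bounded} if every barrel absorbs it. Such sets are bounded. They are also preserved by continuous linear maps, since preimages of barrels are barrels.

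A locally convex space $E$ has the \textit{JNP} \cite{BG} if some weak$^*$ null sequence in the dual $E'$ fails to converge to zero uniformly on some barrel-bounded set. After passing to a subsequence and rescaling the functionals, this says that
\begin{equation}\label{eq:jnp}
x_n^*(x_n)=1\quad(n\in\omega)\qquad\text{for some weak$^*$ null $(x_n^*)$ and barrel-bounded $(x_n)$.}
\end{equation}
The coordinate functionals and unit vectors show that $(c_0)_p$ has the JNP, because its barrels are also barrels in the Banach space $c_0$.

A space $F$ contains a \textit{complemented copy} of $E$ exactly when there are continuous linear maps $J\colon E\to F$ and $P\colon F\to E$ with $PJ=\mathrm{id}_E$. In that case the JNP passes from $E$ to $F$: use $x_n^*\circ P$ and $Jx_n$ in \eqref{eq:jnp}.

All our projections come from the usual construction, cf.\ \cite{DD}, \cite{BKS}, \cite{KS1}.

\begin{lemma}\label{lem:proj}
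Let $\varphi_n\colon X\to[-1,1]$ be disjoint continuous functions, $(x_n)$ a bounded sequence in $E$, and $(\mu_n)$ a weak$^*$ null sequence in $C_p(X,E)'$. If $\mu_n(\varphi_mx_m)=\delta_{nm}$ for all $n,m$, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\end{lemma}

\begin{proof}
Put $Ja=\sum_na_n\varphi_nx_n$ for $a\in c_0$, and $Pf=(\mu_n(f))_n$. At each point of $X$ the series has at most one non-zero term, and $a_nx_n\to0$. So it converges uniformly, and $Ja\in C_p(X,E)$. Both $J$ and $P$ are continuous, being continuous in each coordinate, and $PJa=a$.
\end{proof}

\begin{lemma}\label{lem:bs}
Let $F$ be locally convex, $T\colon\R^\omega\to F$ continuous and linear, and $(\mu_n)$ weak$^*$ null in $F'$. Then there is $k$ such that $\mu_n(Te_k)=0$ for all $n$.
\end{lemma}

\begin{proof}
The set $\{c\in\R^\omega\colon\sup_n|\mu_n(Tc)|\le1\}$ is a barrel, hence a neighbourhood of zero. It therefore contains a whole axis $\R e_k$.
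\end{proof}

The elements of $C_p(X)'$ are the finitely supported measures $\mu=\sum_x\alpha_x\delta_x$. We put $\supp\mu=\{x\colon\alpha_x\neq0\}$, $|\mu|(A)=\sum_{x\in A}|\alpha_x|$ and $\|\mu\|=|\mu|(X)$. By (I), $\|\mu\|$ is the supremum of $|\mu(f)|$ over continuous $f$ with $|f|\le1$.

\section{$C_p(X,C_p(Y))$ and separately continuous functions}\label{sec:sep}

In Sections \ref{sec:sep}--\ref{sec:Y} we fix infinite spaces $X$, $Y$ and put $F=C_p(X,C_p(Y))$. By a \textit{line} we mean a set $\{x\}\times Y$ or $X\times\{y\}$. By the definition of the product topology, $F$ is the subspace of $\R^{X\times Y}$ formed by the functions that are continuous on every line. So $F'$ consists of the finitely supported measures on $X\times Y$. We write $(u\otimes v)(x,y)=u(x)v(y)$.

Part (a) below goes back to \cite{BaKS} and \cite{KMSZ}, and the phenomenon in (b) to \cite{HW}. A different Banach--Steinhaus argument for boundedness of supports, in the space of continuous functions on $\R^2$, is given in \cite[Section 2]{KS2}. Working in $\R^\omega$ yields both parts at once.

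\begin{proposition}\label{prop:supp}
Let $(\mu_n)$ be weak$^*$ null in $F'$ and let $S=\bigcup_n\supp\mu_n$. Then:
\begin{itemize}
\item[(a)] every $f\in F$ is bounded on $S$;
\item[(b)] $S\subseteq(A\times Y)\cup(X\times B)$ for some finite sets $A\subseteq X$ and $B\subseteq Y$.
\end{itemize}
\end{proposition}

\begin{proof}
If (a) fails for $f$, put $h_k=(|f|-k)^+$. If (b) fails, choose points $(x_k,y_k)\in S$ with all $x_k$ distinct and all $y_k$ distinct. Applying (II) twice, we may assume that $u_k(x_k)=v_k(y_k)=1$ for disjoint continuous functions $u_k$ on $X$ and disjoint continuous functions $v_k$ on $Y$. Put $h_k=u_k\otimes v_k$.

In both cases $h_k\in F$, the sets $\{h_k\ne0\}$ form a locally finite family on each line, and $h_k$ is non-zero at a point $z_k$ of some $\supp\mu_{n_k}$. Multiplying $h_k$ by a continuous function equal to $1$ at $z_k$ and to $0$ on the rest of that support, we may assume that $\mu_{n_k}(h_k)\neq0$. By local finiteness, $Tc=\sum_kc_kh_k$ defines a continuous linear map $\R^\omega\to F$. This contradicts Lemma \ref{lem:bs}.
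\end{proof}

\begin{remark}
Lines of both directions may be needed in (b), as the measures $\delta_{(2^{-n},0)}-\delta_{(0,2^{-n})}$ on $[0,1]^2$ show. This mixed case is not listed in the proof of \cite[Theorem 4.2]{BKS}. Identity \eqref{eq:blend} below covers it.
\end{remark}

\section{The Josefson--Nissenzweig Property}\label{sec:jnp}

A \textit{JN-sequence} on $X$ is a weak$^*$ null sequence of norm-one measures in $C_p(X)'$. If there is none, then every weak$^*$ null sequence in $C_p(X)'$ tends to zero in norm, since otherwise we could normalise a subsequence. We consider in turn the absence and the presence of JN-sequences.

\begin{proposition}\label{prop:no}
If neither $X$ nor $Y$ carries a JN-sequence, then $F$ does not have the JNP, and no continuous linear map sends $F$ onto $(c_0)_p$.
\end{proposition}

\begin{proof}
Let $(\mu_n)$ be weak$^*$ null in $F'$, and take $S$, $A$, $B$ from Proposition \ref{prop:supp}. For $a\in A$ choose a continuous function $u_a$ on $X$ equal to $1$ at $a$ and to $0$ on the rest of $A$. Choose $v_b$ on $Y$, for $b\in B$, in the same way. Substituting $x\in A$ or $y\in B$ shows that every $f\in F$ satisfies the blending formula of interpolation theory (cf.\ \cite{Gor}):
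\begin{equation}\label{eq:blend}
f=\sum_{a}u_a\otimes f(a,\cdot)+\sum_{b}f(\cdot,b)\otimes v_b-\sum_{a,b}f(a,b)\,u_a\otimes v_b\qquad\text{on }S.
\end{equation}
Apply $\mu_n$ and take the supremum over $|f|\le1$ to get
\[
\|\mu_n\|\le\sum_a\|\mu_n(u_a\otimes\cdot\,)\|+\sum_b\|\mu_n(\,\cdot\otimes v_b)\|+\sum_{a,b}|\mu_n(u_a\otimes v_b)|.
\]
The functionals in the first two sums are weak$^*$ null on $C_p(Y)$ and $C_p(X)$, hence norm null. Thus $\|\mu_n\|\to0$.

The seminorm $p(f)=\sup_S|f|$ is finite on $F$, and $|\mu_n(f)|\le\|\mu_n\|\,p(f)$. Since $\{p\le1\}$ is a barrel, $\mu_n\to0$ uniformly on barrel-bounded sets. So $F$ lacks the JNP. The same inequality shows that the map $f\mapsto(\mu_n(f))_n$ omits the null sequence $(\|\mu_n\|^{1/2}+2^{-n})_n$, and every continuous linear map $F\to(c_0)_p$ has this form.
\end{proof}

The next statement is due to Banakh, K\k{a}kol and \'Sliwa \cite{BaKS}. In the proof, the estimate by sign patterns is a variant of one in \cite[Section 3]{MSZ}, and the pigeonhole step has counterparts in \cite{BaKS} and \cite{MSZ}.

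\begin{proposition}\label{prop:yes}
If $X$ carries a JN-sequence $(\mu_n)$, then $C_p(X)$ contains a complemented copy of $(c_0)_p$.
\end{proposition}

\begin{proof}
\emph{Disjoint finite sets.} Given a finite $D\subseteq X$, use (I) to find a finite family $G$ of continuous functions $X\to[-1,1]$ realising every choice of values $\pm1$ on $D$. Then
\[
1-2|\mu_n|(X\setminus D)=|\mu_n|(D)-|\mu_n|(X\setminus D)\le\max_{g\in G}|\mu_n(g)|\longrightarrow0.
\]
So, passing to a subsequence, we may assume that the pairwise disjoint sets $A_n=\supp\mu_n\setminus\bigcup_{m<n}\supp\mu_m$ satisfy $|\mu_n|(A_n)>1/3$. Put $\lambda_n(U)=|\mu_n|(A_n\cap U)$ for $U\subseteq X$.

\emph{Disjoint open sets.} Call an open set $U$ \textit{large} if $\limsup_n\lambda_n(U)>1/4$; thus $X$ is large. Given a large $U$, choose $N$ such that $M=\{n\colon\lambda_n(U)>1/4+2/N\}$ is infinite. Take any $N$ indices $i\in M$, and surround the corresponding sets $A_i\cap U$ by open sets $W_i\subseteq U$ with pairwise disjoint closures. Each $n\in M$ satisfies $\lambda_n(\overline{W_i})\le1/N$ for one of these $i$, so a single $i$ serves infinitely many $n\in M$. Then $\lambda_i(W_i)>1/4$, and $U\setminus\overline{W_i}$ is again large. Iterating, we obtain $n_0<n_1<\cdots$ and pairwise disjoint open sets $V_k$ with $\lambda_{n_k}(V_k)>1/4$.

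\emph{Biorthogonality.} By (I) there is a continuous $\varphi_k\colon X\to[-1,1]$ which vanishes off $V_k$, equals the sign of $\mu_{n_k}$ on $A_{n_k}\cap V_k$, and vanishes at all other points of $\bigcup_{m\le n_k}\supp\mu_m$. As $\mu_{n_k}(\varphi_k)>1/4$, the measures $\rho_k=\mu_{n_k}/\mu_{n_k}(\varphi_k)$ are weak$^*$ null. They satisfy $\rho_k(\varphi_j)=\delta_{kj}$ for $j\ge k$. Passing to a subsequence of the pairs $(\rho_k,\varphi_k)$, we may also assume that $\sum_{j<k}|\rho_k(\varphi_j)|\le2^{-k}$. Define recursively
\[
\nu_k=\rho_k-\sum_{j<k}\rho_k(\varphi_j)\,\nu_j.
\]
Let $f\in C_p(X)$ and $C=\sup_k|\rho_k(f)|$. Induction on $k$ gives $\nu_k(\varphi_j)=\delta_{kj}$ for all $j$, and $|\nu_k(f)|\le2C$. Hence $|\nu_k(f)|\le|\rho_k(f)|+2^{1-k}C\to0$. Lemma \ref{lem:proj} now applies with $E=\R$ and $x_k=1$.
\end{proof}

\section{Complemented copies of $(c_0)_p$ in $C_p(X,C_p(Y))$}\label{sec:Y}

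\begin{proof}[Proof of Theorem \ref{thm:B}]
For any $y_0\in Y$, the maps $g\mapsto g\otimes1$ and $f\mapsto f(\cdot,y_0)$ show that $F$ contains a complemented copy of $C_p(X)$. The same holds for $C_p(Y)$. Together with the remarks following \eqref{eq:jnp}, this gives
\[
(4)\Rightarrow(2)\Rightarrow(3),\qquad(4)\Rightarrow(5)\Rightarrow(3),\qquad(4)\Rightarrow(6)\Rightarrow(1).
\]
If $X$ or $Y$ carries a JN-sequence, then (4) holds by Proposition \ref{prop:yes}, so all six statements are true. Otherwise (1) and (3) fail by Proposition \ref{prop:no}, so all six are false.
\end{proof}

\section{Complemented copies of $(c_0)_p$ in $C_p(X,E)$}\label{sec:E}

Compact sets are functionally bounded, so the following result contains Theorem \ref{thm:A}. The locally finite sum in its proof is a device familiar from Dini's theorem for pseudocompact spaces, cf.\ \cite{Gli}.

\begin{theorem}\label{thm:bounded}
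If $X$ has an infinite functionally bounded subset $K$ and $E$ is a barrelled space with the JNP, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\end{theorem}

\begin{proof}
Take $x_n$ and $x_n^*$ as in \eqref{eq:jnp}, and take $t_n\in K$ and $\varphi_n$ as in (II). The continuous functionals $\mu_n(f)=x_n^*(f(t_n))$ satisfy $\mu_n(\varphi_mx_m)=\delta_{nm}$. By Lemma \ref{lem:proj}, it remains to show that $\mu_n(f)\to0$ for each $f\in C_p(X,E)$. Fix $\varepsilon>0$ and put
\[
h(x)=\sum_n n\,\big(|x_n^*(x)|-2\varepsilon\big)^+\qquad(x\in E).
\]
The barrel $V=\{v\in E\colon\sup_n|x_n^*(v)|\le\varepsilon\}$ is a neighbourhood of zero. For each $x$ we have $|x_n^*(x)|\le\varepsilon$ for large $n$, so all but finitely many terms of the sum vanish on $x+V$. Thus $h$ is a continuous real function, and $h\circ f$ is bounded on $K$ by some constant $C$. This gives $|\mu_n(f)|\le2\varepsilon+C/n$ for all $n\ge1$, as required.
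\end{proof}

\begin{remark}
One may take $K=X$ whenever $X$ is infinite and pseudocompact, even if all its compact subsets are finite. For Banach spaces $E=C(Y)$, that case required a separate appeal to \cite{KMSZ} in the proof of \cite[Corollary 6.6]{BKS}.
\end{remark}

We close by showing that the assumption on $X$ cannot be weakened further. This is not needed for any of the preceding proofs.

\begin{proposition}\label{prop:converse}
If $E$ is barrelled and $C_p(X,E)$ contains a complemented copy of $(c_0)_p$, then $X$ has an infinite functionally bounded subset.
\end{proposition}

\begin{proof}
Let $J$ and $P$ witness the complementation. Extending the coordinates $\mu_n$ of $P$ continuously to $E^X$, write $\mu_n(f)=\sum_{t\in S_n}\mu_{n,t}(f(t))$ with $S_n$ finite and $0\neq\mu_{n,t}\in E'$. Put $S=\bigcup_nS_n$.

Suppose that a continuous $g\colon X\to\R$ is unbounded on $S$. Choose $n_k$, $t_k\in S_{n_k}$ and $x_k\in E$ with $|g(t_k)|>k$ and $\mu_{n_k,t_k}(x_k)\neq0$. By (I), take a continuous $\psi_k$ with $\psi_k(t_k)=1$ which vanishes on the rest of $S_{n_k}$ and off $\{|g|>k\}$. The locally finite sum $Tc=\sum_kc_k\psi_kx_k$ defines a continuous linear map $\R^\omega\to C_p(X,E)$ with $\mu_{n_k}(Te_k)\neq0$ for all $k$. This contradicts Lemma \ref{lem:bs}, so $S$ is functionally bounded.

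Suppose now that $S$ is finite. Then the $\mu_n$ factor through the restriction map onto $E^S$, where they form a weak$^*$ null sequence. As $E^S$ is barrelled, they are equicontinuous. Hence so are the coordinate functionals $\mu_n\circ J$ of $(c_0)_p$. This is impossible, because every neighbourhood of zero in $(c_0)_p$ contains a coordinate axis.
\end{proof}

\end{document}
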